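# Test functions for composition operators on the algebra of Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contreras, Gómez-Cabello and Rodríguez-Piazza showed that an analytic self-map $\Phi$ of the right half-plane acts on the algebra $\mathcal A$ of uniformly continuous Dirichlet series if and only if $n^{-\Phi}\in\mathcal A$ for every $n$. We determine which subsets of $\mathcal A$ can replace the monomials in this criterion, apart from one borderline case that we prove equivalent to the integer case of the four exponentials conjecture. Unconditionally, the least possible number of test functions is two. If $\Phi$ is already known to act on $\mathcal H^\infty$, any single nonconstant function of $\mathcal H^\infty$ suffices, with a sharp modulus of continuity. As an application we characterise the semigroups of composition operators on $\mathcal A$ by their Koenigs functions.

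## 1. Introduction

Write $\mathbb C_\sigma=\{\operatorname{Re}s>\sigma\}$ and $\mathbb C_+=\mathbb C_0$. Let $\mathcal D$ be the algebra of Dirichlet series $\sum a_nn^{-s}$ that converge in some half-plane. Let $\mathcal H^\infty$ consist of those with a bounded analytic extension to $\mathbb C_+$; by Bohr's theorem they converge there. The algebra $\mathcal A$, introduced in [3], consists of the uniformly continuous members of $\mathcal H^\infty$.

For analytic $\Phi:\mathbb C_+\to\mathbb C_+$ put $C_\Phi f=f\circ\Phi$. We write $\Phi\in\mathcal G_\infty$ if $\Phi(s)=cs+\varphi(s)$ with $c\in\mathbb N\cup\{0\}$ and $\varphi\in\mathcal D$. These are exactly the symbols acting on $\mathcal H^\infty$ (Bayart [4]). We write $\Phi\in\mathcal G_{\mathcal A}$ if, in addition, $\Phi$ is uniformly continuous on each set $A_M=\{s\in\mathbb C_+:\operatorname{Re}\Phi(s)<M\}$.

### Known results

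The main theorem of [7] is the following.

**Theorem** (Contreras, Gómez-Cabello, Rodríguez-Piazza [7, Theorem 2.13]). *For analytic $\Phi:\mathbb C_+\to\mathbb C_+$, the following are equivalent:*

- *(i) $C_\Phi$ is a bounded operator on $\mathcal A$;*
- *(ii) $\Phi\in\mathcal G_{\mathcal A}$;*
- *(iii) $n^{-\Phi}\in\mathcal A$ for all $n$;*
- *(iv) $\Phi\in\mathcal G_\infty$ and $n^{-\Phi}\in\mathcal A$ for some $n\ge2$.*

Its arithmetic part rests on the theorem of Gordon and Hedenmalm [9] that $n^{-\Phi}\in\mathcal D$ for all $n$ forces $\Phi\in\mathcal G_\infty$. It is well known that the six exponentials theorem allows one to test the integrality of $c$ on $n=2,3,5$ alone. Andersson [2] has since treated analytic almost periodic functions, where there is no arithmetic restriction on the frequencies. I know of no earlier result on arbitrary sets of test functions in $\mathcal A$.

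### New results

We strengthen both (iii) and (iv). Call $S\subset\mathcal A$ a **test set** if every analytic $\Phi:\mathbb C_+\to\mathbb C_+$ with $C_\Phi(S)\subset\mathcal A$ induces a bounded operator on $\mathcal A$. Thus (iii) says that the set of all monomials is a test set.

We attach a group to each $S\subset\mathcal D$. Choose a nonconstant $f_0\in S$, with first nonconstant term $a_mm^{-s}$, and write
$$f_0=a_1+a_m m^{-\Theta},\qquad \Theta(s)=s+o(1)\quad(\operatorname{Re}s\to\infty).$$
Every $f\in S$ has an expansion $f=\sum_r b_r(f)\,r^{-\Theta}$ over rational $r\ge1$. Let $\Gamma(S)$ be the subgroup of the multiplicative group $\mathbb Q_+$ generated by the $r$ that occur. It does not depend on $f_0$ (Section 2). If $S$ contains a nonconstant monomial, $\Gamma(S)$ is simply generated by the indices of the nonzero coefficients of the members of $S$. If $S$ has no nonconstant member, put $\Gamma(S)=\{1\}$.

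Let $\mathbb C[S]$ be the unital algebra generated by $S$. Consider two conditions.

- **(P)** At each point of $\mathbb C_+$, the orders of vanishing of the nonzero members of $\mathbb C[S]$ have greatest common divisor $1$.
- **(Q)** There is no $k\ge2$ such that $\Gamma(S)$ consists of $k$-th powers of rationals.

Condition (P) holds, for example, if the members of $S$ have no common critical point.

**Theorem A.** *Let $S\subset\mathcal A$.*

1. *If $S$ is a test set, then (P) and (Q) hold and $\operatorname{rank}\Gamma(S)\ge2$.*
2. *If (P) and (Q) hold and $\operatorname{rank}\Gamma(S)\ge3$, then $S$ is a test set.*
3. *The assertion that every $S$ satisfying (P), (Q) and $\operatorname{rank}\Gamma(S)=2$ is a test set is equivalent to the following statement.*

   **(E)** *If $m,n\in\mathbb N$ are multiplicatively independent, $c>0$, and $m^c,n^c\in\mathbb N$, then $c\in\mathbb Q$.*

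Statement (E) is the integer case of the four exponentials conjecture, a problem going back to Alaoglu and Erdős [1]; see also [11]. We do not prove (E). The classification is unconditional in every rank other than two.

**Corollary.** *An analytic $\Phi:\mathbb C_+\to\mathbb C_+$ induces a bounded operator on $\mathcal A$ if and only if*
$$2^{-\Phi}\in\mathcal A\quad\text{and}\quad 3^{-\Phi}+5^{-\Phi}\in\mathcal A.$$
*No single function forms a test set.*

Indeed, this pair satisfies (P) and has $\Gamma=\langle2,3,5\rangle$, while a single function has rank at most one.

In (iv), the monomial can be replaced by any nonconstant bounded Dirichlet series, even one with no boundary continuity.

**Theorem B.** *Let $f\in\mathcal H^\infty$ be nonconstant and let $M>0$. There is $C=C(f,M)$ with the following property. If $\Phi:\mathbb C_+\to\mathbb C_+$ is analytic and $\omega$ is the modulus of continuity of $f\circ\Phi$, then*
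$$\min\{1,|\Phi(s)-\Phi(s')|\}\le\frac{C}{\log\big(1/\omega(|s-s'|)\big)}\tag{1.1}$$
*whenever $s\in A_M$, $s'\in\mathbb C_+$ and $\omega(|s-s'|)<1$. The logarithmic rate is optimal.*

*Consequently, for $\Phi\in\mathcal G_\infty$, either $C_\Phi$ is bounded on $\mathcal A$, or $C_\Phi(\mathcal H^\infty)\cap\mathcal A$ consists only of constants.*

The main step towards Theorem A is an integrality theorem. The identity $n^{-\Phi}=\exp(-\Phi\log n)$, on which the Gordon–Hedenmalm argument rests, has no counterpart for general test functions, so we need a different method.

**Theorem C.** *Let $S\subset\mathcal D$ with $\operatorname{rank}\Gamma(S)\ge2$. Let $\psi=\sum b_rr^{-s}$ converge absolutely in some half-plane, where $r$ runs over a finite set or a sequence tending to infinity of real numbers greater than $1$. If $f\circ(s+\psi)\in\mathcal D$ for all $f\in S$, then $\psi\in\mathcal D$.*

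Finally, we apply Theorem B and its proof to semigroups.

**Theorem D.** *Let $\{\Phi_t\}$ be a nontrivial continuous semigroup in $\mathcal G_\infty$ with Koenigs function $h$, and let $d=h'(+\infty)$. The following are equivalent:*

- *(a) $\Phi_t\in\mathcal G_{\mathcal A}$ for all $t>0$;*
- *(b) $\Phi_t\in\mathcal G_{\mathcal A}$ for some $t>0$;*
- *(c) $e^{h/d}$ is uniformly continuous on the strip $0<\operatorname{Re}s<1$.*

In [7, Section 6], (b) was shown to give pointwise boundary continuity of all $\Phi_t$, and membership in $\mathcal G_{\mathcal A}$ only under a periodicity assumption. For the disc algebra, see [6].

## 2. Preliminaries

Call a set of reals *left-finite* if it has finitely many elements below every bound. Let $\mathcal R$ be the algebra of series $f=\sum_{r\ge1}a_rr^{-s}$ that converge absolutely in some half-plane and whose set of *frequencies* $\operatorname{supp}f=\{r:a_r\ne0\}$ is left-finite. The coefficients are determined by the function, and $\mathcal D$ consists of the members with integer frequencies. A superscript $0$ means that the constant term vanishes. Identities are understood in a sufficiently remote right half-plane.

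Put $\|f\|_\sigma=\sum|a_r|r^{-\sigma}$. For $\psi\in\mathcal R^0$ we have $\|\psi\|_\sigma\to0$ as $\sigma\to\infty$, so $\psi$ can be substituted into any convergent power series. For $f\in\mathcal R$,
$$f\circ(s+\psi)=\sum_{j\ge0}\frac{f^{(j)}\psi^j}{j!}.\tag{2.1}$$
Each coefficient on the right is a finite sum, so (2.1) also makes sense for formal series with left-finite support. If $\|\psi\|_\sigma,\|\tilde\psi\|_\sigma\le1$, expanding the exponentials gives
$$\|f\circ(s+\psi)\|_\sigma\le\|f\|_{\sigma-1},\qquad
\|f\circ(s+\psi)-f\circ(s+\tilde\psi)\|_\sigma\le\|f'\|_{\sigma-1}\|\psi-\tilde\psi\|_\sigma .$$

Hence, for $\theta\in\mathcal R^0$ and large $\sigma$, the contraction principle solves $\eta=-\theta\circ(s+\eta)$ among series supported in the multiplicative semigroup generated by $\operatorname{supp}\theta$. It follows that $s+\mathcal R^0$ is a group under composition. Requiring the frequencies to lie in $\mathbb N$, or in a given multiplicative group, defines a subgroup. (For $s+\mathcal D^0$ this is also in [5, Section 2].)

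A nonconstant $f\in\mathcal R$ can be written $a_1+a_mm^{-s}(1+e)$ with $a_m\neq0$ and $e\in\mathcal R^0$. Then
$$f=a_1+a_mm^{-\Theta_f},\qquad \Theta_f=s-\frac{\log(1+e)}{\log m}\in s+\mathcal R^0,$$
and the frequencies of $\Theta_f$ lie in the group generated by $\operatorname{supp}f$.

Given $S$ and $f_0$, we always write $\Theta=\Theta_{f_0}$ and $\hat f=f\circ\Theta^{-1}$. Thus $\Gamma(S)$ is generated by the supports of the $\hat f$, $f\in S$. If $f_1\in S$ is also nonconstant, then $\Theta_{f_1}=\Theta_{\hat f_1}\circ\Theta$, and $\Theta_{\hat f_1}$ has frequencies in $\Gamma(S)$. So the group defined by $f_1$ is contained in the group defined by $f_0$. By symmetry they are equal.

**Lemma 2.1.** *Let $B$ be a unital algebra of holomorphic germs at $z_0$, not all constant. Let $k$ be the greatest common divisor of the orders of its nonzero members. There is a local coordinate $v$, with $v(z_0)=0$, such that every member of $B$ is a holomorphic function of $v^k$. If $k=1$, every large integer is the order of a member of $B$.*

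*Proof.* The orders in the fraction field of $B$ form the group $k\mathbb Z$. Take an element of order $k$ and write it as $v^k$. If the $v$-expansion of some $f\in B$ had a first exponent not divisible by $k$, subtracting a polynomial in $v^k$ would give an element of the field with that order. This is impossible. The last assertion holds for every additive semigroup of nonnegative integers with greatest common divisor $1$. ∎

Besides the results quoted from [7], we use two classical theorems.

- **Harmonic measure** [8]. There is an absolute constant $c_*>0$ such that every continuum $K\subset\mathbb D\setminus\{0\}$ has harmonic measure at least $c_*\operatorname{diam}K$, seen from $0$ in $\mathbb D\setminus K$.
- **Six exponentials** [10, Chapter II]. If $r_1,r_2,r_3\in\mathbb Q_+$ are multiplicatively independent, $c\in\mathbb R$, and all $r_i^c$ are rational, then $c\in\mathbb Q$.

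## 3. Proof of Theorem B

The following is a quantitative form of Koebe's lemma on arcs, uniform under vertical translation.

**Lemma 3.1.** *Let $F$ be analytic in $\mathbb C_+$, with $e^{-s}F(s)$ bounded and $\inf_t|F'(\sigma_0+it)|>0$ for some $\sigma_0>0$. For every $M>0$ there is $C>0$ such that every path $K\subset\mathbb C_+$ from $z_0$ to $z_1\ne z_0$ with $\operatorname{Re}z_0\le M$ satisfies*
$$\max_K|F-F(z_0)|\ge e^{-C/\delta},\qquad\delta=\min\{1,|z_1-z_0|\}.$$

*Proof.* Stopping the path early, we may assume $|z_1-z_0|=\delta$. The hypotheses and their constants are invariant under vertical translation, so we may also assume that $z_0$ is real. Let $\varepsilon$ be the maximum in question; we may assume $\varepsilon\le1$.

The function $G(s)=e^{-s}(F(s)-F(z_0))$ is bounded on $\mathbb C_+$ by some $C_1=C_1(F,M)\ge1$, and by $\varepsilon$ on $K$. For $|z-\sigma_0|\le\sigma_0/2$, the map $\zeta\mapsto(\zeta-z)/(\zeta+\bar z)$ sends $\mathbb C_+$ onto $\mathbb D$ and $z$ to $0$. It sends $K$ to a continuum of diameter at least
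$$\frac{2\delta\operatorname{Re}z}{|z_0+\bar z|\,|z_1+\bar z|}\ge c_1\delta,\qquad c_1=c_1(\sigma_0,M)>0.$$
The two-constants theorem gives $|G(z)|\le C_1\varepsilon^{c_2\delta}$ with $c_2=\min\{1,c_*c_1\}$; this is trivial if $z\in K$. Cauchy's estimate then gives $|F'(\sigma_0)|\le C_2\varepsilon^{c_2\delta}$. The left side is bounded below, and the lemma follows. ∎

A nonconstant $f\in\mathcal H^\infty$ satisfies the hypotheses, since $m^sf'(s)\to-a_m\log m$ uniformly as $\operatorname{Re}s\to\infty$. Applying the lemma to the path $\Phi([s,s'])$ gives (1.1). If $\Phi\in\mathcal G_\infty$ and $f\circ\Phi\in\mathcal A$, then (1.1) shows that $\Phi\in\mathcal G_{\mathcal A}$. This proves the dichotomy.

For optimality, take
$$f(s)=\exp\Big(-\frac{1+2^{-s}}{1-2^{-s}}\Big),\qquad L(s)=3-\log(1-2^{-s}),\qquad \Phi=\frac1{\log2}\log\frac{L+1}{L-1}.$$
Since $\operatorname{Re}L>2$, the map $\Phi$ is a bounded member of $\mathcal G_\infty$. The function $f\circ\Phi=e^{-3}(1-2^{-s})$ is Lipschitz, whereas $\Phi(\sigma)\asymp1/\log(1/\sigma)$ as $\sigma\downarrow0$. ∎

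## 4. Proof of Theorem C

Put $\Psi=s+\psi$ and $g_0=f_0\circ\Psi\in\mathcal D$. Since $\Psi=\Theta^{-1}\circ\Theta_{g_0}$, the frequencies of $\psi$ are rational. Fix a prime $p$, with valuation $v_p$. We must show that $v_p\ge0$ on $\operatorname{supp}\psi$.

For $t\ge0$ define the *weight*
$$w_t(r)=\log r+t\,v_p(r),\qquad r\in\mathbb Q_+.$$
We shall show that, as $t$ increases, the weights of the frequencies of $\psi$ never become negative.

Let $\prec_t^{\pm}$ be the order on $\mathbb Q_+$ that compares $w_t$ first and breaks ties by $\pm v_p$. These are total orders compatible with multiplication, and for $t=0$ they are the usual order. They well-order $\mathbb N$, because $w_t(n)\ge\log n$. When an order has been fixed, $\nu(f)$ denotes the least frequency of $f\ne0$.

### 4.1. Four lemmas

The first lemma uses only that $\operatorname{rank}\Gamma(S)\ge2$.

**Lemma 4.1.** *For each order $\prec_t^\pm$ there are nonzero $f_1,f_2\in\mathbb C[S]$ such that $\nu(f_1)$ and $\nu(f_2)$ are multiplicatively independent.*

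*Proof.* Recall that $\hat f_0=a_1+a_mm^{-s}$. Choose $f\in S$ and $r\in\operatorname{supp}\hat f$ multiplicatively independent of $m$. Choose a homomorphism $\ell:\mathbb Q_+\to(\mathbb R,+)$ with $\ell(m)=0\ne\ell(r)$. The rule $D(x^{-s})=\ell(x)x^{-s}$ defines a derivation on formal series. Put $J(F,G)=F'\,DG-G'\,DF$.

Write $\Theta=s+\theta$. By (2.1), $D(F\circ\Theta)=(DF)\circ\Theta+(F'\circ\Theta)D\theta$. Therefore
$$J(f_0,f)=\Theta'\cdot\big(J(\hat f_0,\hat f)\circ\Theta\big)=\Theta'\cdot\big((\hat f_0'\,D\hat f)\circ\Theta\big)\ne0.$$

Now work in the Hahn field of formal sums $\sum b_xx^{-s}$ whose support is a well-ordered subset of $(\mathbb Q_+,\prec_t^\pm)$. It contains all formal Dirichlet series, and both derivations act on it without enlarging supports. Let $K$ be the fraction field of $\mathbb C[S]$ inside it.

If the lemma fails, $\nu(K^*)$ is a rank one subgroup of the free abelian group $\mathbb Q_+$. It therefore has a generator $\nu(H)\succ1$, with $H\in K$. The integer $\nu(f_0-a_1)>1$ is a positive power of $\nu(H)$, so $w_t(\nu(H))>0$.

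Fix $j$. By successively subtracting leading terms, we write each of $f_0$ and $f$ as a polynomial in $H$ plus a remainder whose frequencies are $\succeq\nu(H)^j$. The form $J$ vanishes on pairs of polynomials in $H$, and all frequencies involved are $\succeq1$. So every frequency of $J(f_0,f)$ has weight at least $j\,w_t(\nu(H))$. Since $j$ is arbitrary, $J(f_0,f)=0$, a contradiction. ∎

Call $t$ **good** if $w_t>0$ on $\operatorname{supp}\psi$ and, for every $C$, only finitely many $r\in\operatorname{supp}\psi$ satisfy $w_t(r)\le C$. Thus $0$ is good. Put
$$Z=(\operatorname{supp}f_0\cup\operatorname{supp}g_0)\setminus\{1\}\subset\mathbb N,$$
and let $m_t$ be the $\prec_t^+$-least element of $Z$.

**Lemma 4.2.** *If $t$ is good, then $\operatorname{supp}\psi$ lies in the semigroup $\Sigma_t$ generated by the numbers $n/m_t$ with $n\in Z\setminus\{m_t\}$.*

*Proof.* Use the order $\prec_t^+$. By (2.1), $f_0-a_1$ and $g_0-a_1$ have the same leading term $a_{m_t}m_t^{-s}$. Suppose that $r$ is the least element of $\operatorname{supp}\psi\setminus\Sigma_t$.

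Contributions to the frequency $m_tr$ in $g_0$ come from factorisations $m_tr=nr_1\cdots r_j$, where $n\in\operatorname{supp}f_0\setminus\{1\}$, $j\geq0$ and $r_i\in\operatorname{supp}\psi$. Unless $n=m_t$ and $j=1$, every $r_i$ precedes $r$, and then $r=(n/m_t)r_1\cdots r_j\in\Sigma_t$. So only the factorisation $m_t\cdot r$ occurs, and the coefficient is $-a_{m_t}b_r\log m_t\ne0$. But then $m_tr\in Z$, and again $r\in\Sigma_t$. ∎

**Lemma 4.3.** *Let $q,n_1,n_2>1$ be pairwise multiplicatively independent. For $i=1,2$ let*
$$\phi_i(s)=n_i^{-s}P_i(q^{-s}),\qquad \tilde\phi_i(s)=n_i^{-s}Q_i(q^{-s}),$$
*where $P_i,Q_i$ are polynomials not vanishing at $0$. If $\gamma$ is holomorphic on a disc and $\phi_i\circ\gamma=\tilde\phi_i$ for $i=1,2$, then $\gamma'\equiv1$.*

*Proof.* Clearly $\gamma$ is nonconstant. Put $x=q^{-s}$, $y=q^{-\gamma(s)}$ and $\alpha_i=\log n_i/\log q$. The numbers $\alpha_1$ and $\alpha_1/\alpha_2$ are irrational. Logarithmic differentiation gives $U_i(y)\gamma'=V_i(x)$, where
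$$U_i(z)=\alpha_i+\frac{zP_i'(z)}{P_i(z)},\qquad V_i(z)=\alpha_i+\frac{zQ_i'(z)}{Q_i(z)}.$$
Hence $(U_1/U_2)(y)=(V_1/V_2)(x)$.

Suppose that $U_1/U_2$ is nonconstant. Then $y$ is algebraic over $\mathbb C(x)$. The functions
$$X=y/x=q^{s-\gamma},\qquad Y=Q_1(x)/P_1(y)=n_1^{s-\gamma}$$
are meromorphic on the compact Riemann surface of the field $\mathbb C(x,y)$, and $dY/Y=\alpha_1\,dX/X$. The residues of $dX/X$ and $dY/Y$ are integers, so $X$ has no zeros or poles. Thus $X$ is constant, and $\gamma'=1$.

Suppose that $U_1/U_2$ is constant. Then so is $V_1/V_2$, and evaluation at $0$ shows that both equal $\alpha_1/\alpha_2$. Thus $\alpha_2P_1'/P_1=\alpha_1P_2'/P_2$. Comparing residues shows that $P_1$ and $P_2$ are constant. The same holds for $Q_1$ and $Q_2$. So $U_i=V_i=\alpha_i$, and again $\gamma'=1$. ∎

The last lemma removes poles. Its proof adapts two standard arguments of commutative algebra: the existence of a conductor for a curve singularity, and the passage of complete integral closedness to power series rings.

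For an integral domain $R$, let $R\langle T\rangle$ be the ring of formal sums $\sum_\mu F_\mu T^\mu$ with $F_\mu\in R$ and a left-finite set of real exponents. Then $\Lambda=\mathbb C\langle T\rangle$ is a field. Put $\mathcal O=\mathbb C[[u]]$ and $\mathcal K=\mathbb C((u))$.

**Lemma 4.4.** *Let $\xi\in\mathcal K\langle T\rangle$ have only positive exponents. Define a $\Lambda$-algebra homomorphism*
$$\rho:\mathcal O\langle T\rangle\to\mathcal K\langle T\rangle,\qquad\rho(F)=\sum_{j\ge0}\frac{\partial_u^jF}{j!}\,\xi^j,$$
*and put $\mathcal B=\{F:\rho(F)\in\mathcal O\langle T\rangle\}$. Suppose that $\mathcal B$ contains elements $a,b$ with nonnegative exponents whose $T^0$-coefficients $a_0,b_0$ have coprime positive orders in $u$. Then $\xi\in\mathcal O\langle T\rangle$.*

*Proof.* We first show that the $\Lambda$-subalgebra $\mathcal B$ has finite codimension. Let $\Sigma$ be the additive monoid generated by the exponents of $a$ and $b$; it is left-finite. There is $N$ such that, for each $n\ge N$, some product $e_n=a^ib^j$ has $T^0$-coefficient of order $n$.

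For fixed $\mu$, each term of the $T^\mu$-coefficient of $e_n$ has boundedly many factors other than $a_0,b_0$. That coefficient therefore has order at least $n-C_\mu$. So, for any $\lambda_n\in\mathbb C$, the sum $\sum_{n\ge N}\lambda_ne_n$ converges coefficientwise in the $u$-adic topology.

This sum lies in $\mathcal B$. Indeed, for $F$ with exponents in $\Sigma$, each coefficient of $\rho(F)$ is a fixed finite $\mathcal K$-linear combination of derivatives of coefficients of $F$. It is thus $u$-adically continuous in those coefficients, and $\mathcal O$ is closed in $\mathcal K$. Consequently, every element of $u^N\mathcal O$ is the $T^0$-coefficient of a member of $\mathcal B$ with exponents in $\Sigma$.

Now take any $F\in\mathcal O\langle T\rangle$. Its lowest term, of exponent $\mu$ say, can be removed by subtracting $T^\mu$ times the sum of such a member of $\mathcal B$ and a polynomial in $u$ of degree less than $N$. Repeat this. All exponents stay in the left-finite set $\{\text{exponents of }F\}+\Sigma$, so the process converges $T$-adically. Since $\mathcal B$ is $T$-adically closed,
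$$\mathcal O\langle T\rangle=\mathcal B+\sum_{j<N}\Lambda u^j.$$

Multiplication by $a$ acts on the finite-dimensional $\Lambda$-space $\mathcal O\langle T\rangle/\mathcal B$. So there is a nonzero $\pi\in\Lambda[X]$ with $\pi(a)\,\mathcal O\langle T\rangle\subset\mathcal B$. The lowest coefficient $W_0$ of $\pi(a)$ is a nonzero complex polynomial evaluated at the nonconstant series $a_0$, so $W_0\ne0$. It is also the lowest coefficient of $W=\rho(\pi(a))$. Applying $\rho$ to $\pi(a)u^j$ gives $W(u+\xi)^j\in\mathcal O\langle T\rangle$ for all $j\ge0$.

Suppose that $\xi_\mu$ is the first coefficient of $\xi$ outside $\mathcal O$. Put $Y=u+\sum_{\lambda<\mu}\xi_\lambda T^\lambda\in\mathcal O\langle T\rangle$. By the binomial theorem, $W(u+\xi-Y)^j\in\mathcal O\langle T\rangle$. Taking lowest coefficients gives $W_0\xi_\mu^j\in\mathcal O$ for all $j$. This is impossible, because $\xi_\mu$ has a pole. ∎

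### 4.2. Completion of the proof

Suppose that $v_p(r)<0$ for some $r\in\operatorname{supp}\psi$. Then there is a largest $\tau\ge0$ such that $w:=w_\tau$ is nonnegative on $\operatorname{supp}\psi$.

**Step 1: $\tau$ is not good.** Each generator $r=n/m_\tau$ of $\Sigma_\tau$ satisfies one of two alternatives. Either $w(r)=0$ and $v_p(r)>0$, or $w(r)\ge\delta$ and $v_p(r)\ge-v_p(m_\tau)$, where $\delta>0$ does not depend on $n$. So $w_{\tau+\varepsilon}>0$ on $\Sigma_\tau$ for small $\varepsilon>0$. If $\tau$ were good, Lemma 4.2 would contradict its maximality.

In particular $\tau>0$. We now reach a contradiction by showing that $\tau$ is good.

**Step 2: $w(\operatorname{supp}\psi)$ is left-finite.** Every $t<\tau$ is good, because $w_t(r)\ge(1-t/\tau)\log r$ on $\operatorname{supp}\psi$. For fixed $n\in Z$ we have $\log m_t\le w_t(m_t)\le w(n)$. So $m_t$ takes a single value $m_*$ along some sequence $t\uparrow\tau$, and $m_*$ minimises $w$ on $Z$. By Lemma 4.2, $w(\operatorname{supp}\psi)$ lies in the additive semigroup generated by the numbers $w(n)-w(m_*)$, $n\in Z$. These are nonnegative and form a left-finite set, so the semigroup is left-finite.

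If $w$ is injective on $\mathbb Q_+$, it follows that $\tau$ is good, and we are done. Otherwise, since $v_p$ is injective on $\ker w$, we have $\ker w=q^{\mathbb Z}$ with $q>1$ and $v_p(q)<0$.

For a series $F$, let $F_{[\mu]}$ be the sum of its terms of weight $\mu$. If $F\in\mathcal D$, this is a finite sum. Each $\psi_{[\mu]}$ is a monomial times a power series in $q^{-s}$. To show that $\tau$ is good, it remains to prove that $\psi_{[0]}=0$ and that each $\psi_{[\mu]}$ is a finite sum.

**Step 3: $\psi_{[0]}=0$.** Take $f_1,f_2$ from Lemma 4.1 for the order $\prec_\tau^-$, in which $q\succ1$. Put $n_i=\nu(f_i)$, $\mu_i=w(n_i)$ and $g_i=f_i\circ\Psi\in\mathcal D$. Since $\mu_i>0=w(q)$, the numbers $q,n_1,n_2$ are pairwise multiplicatively independent. The part of $f_i$ of lowest weight is
$$\phi_i:=(f_i)_{[\mu_i]}=n_i^{-s}P_i(q^{-s}),$$
where $P_i$ is a polynomial and $P_i(0)\ne0$.

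All weights in $\psi$ are nonnegative, so (2.1) gives
$$(g_i)_{[\mu_i]}=\phi_i\circ(s+\psi_{[0]}).$$
The right side is $n_i^{-s}$ times a power series in $q^{-s}$ with constant term $P_i(0)$. The left side is a finite sum. Lemma 4.3 therefore shows that $\psi_{[0]}$ is constant, hence zero.

**Step 4: each $\psi_{[\mu]}$ is a finite sum.** Write $F^T=\sum_\mu F_{[\mu]}T^\mu$. By (2.1),
$$g_i^T=\sum_{j\ge0}\frac{\partial_s^j f_i^T}{j!}\,(\psi^T)^j.\tag{4.1}$$
By Steps 2 and 3, each coefficient in (4.1) involves only finitely many terms.

For $i=1$, the coefficient of $T^{\mu_1+\mu}$ expresses $\phi_1'\psi_{[\mu]}$ as a finite sum of products of Dirichlet polynomials and series $\psi_{[\lambda]}$ with $\lambda<\mu$. Every product has total weight $\mu_1+\mu$. By induction,
$$\psi_{[\mu]}(s)=r_\mu^{-s}R_\mu(q^{-s}),$$
where $w(r_\mu)=\mu$ and $R_\mu$ is a rational function. Thus the coefficients in (4.1) are meromorphic on $\mathbb C$, and (4.1) holds for these continuations.

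Fix $s_0\in\mathbb C$. The orders at $s_0$ of the nonzero members of $\mathbb C[\phi_1,\phi_2]$ have greatest common divisor $k=1$. Otherwise Lemma 2.1 gives a germ $\gamma=v^{-1}(e^{2\pi i/k}v)$ with $\phi_1\circ\gamma=\phi_1$, $\phi_2\circ\gamma=\phi_2$ and $\gamma'(s_0)\ne1$, contrary to Lemma 4.3. So there are polynomials $\Pi_1,\Pi_2$ such that $\Pi_1(\phi_1,\phi_2)$ and $\Pi_2(\phi_1,\phi_2)$ have coprime positive orders at $s_0$.

Expand all coefficients in $u=s-s_0$, and put
$$\xi=\psi^T,\qquad a=\Pi_1(T^{-\mu_1}f_1^T,T^{-\mu_2}f_2^T),\qquad b=\Pi_2(T^{-\mu_1}f_1^T,T^{-\mu_2}f_2^T).$$
The coefficients of $f_i^T$ and $g_i^T$ are entire, so (4.1) shows that $a,b\in\mathcal B$. By Lemma 4.4, no $\psi_{[\mu]}$ has a pole at $s_0$.

As $s_0$ was arbitrary, each $R_\mu$ has no pole in $\mathbb C\setminus\{0\}$ and is a Laurent polynomial. Hence $\tau$ is good, contradicting Step 1.

We conclude that $v_p\ge0$ on $\operatorname{supp}\psi$ for every prime $p$, so $\psi\in\mathcal D$. ∎

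## 5. Proof of Theorem A

Nothing is assumed about the form of $\Phi$, so we first determine its behaviour at infinity.

**Lemma 5.1.** *Let $f\in\mathcal A$ and the analytic map $\Phi:\mathbb C_+\to\mathbb C_+$ be nonconstant, and suppose that $g=f\circ\Phi\in\mathcal D$. Then, uniformly as $\operatorname{Re}s\to\infty$, either $\operatorname{Re}\Phi(s)\to\infty$ or $\Phi(s)\to z_0$ for some $z_0\in\mathbb C_+$.*

*Proof.* If the first alternative fails, there is $M$ such that every $\mathbb C_\sigma$, $\sigma>0$, contains a point $s_\sigma$ with $\operatorname{Re}\Phi(s_\sigma)\le M$. Apply Lemma 3.1 to $f$ and the paths $\Phi([s_\sigma,s])$, $s\in\mathbb C_\sigma$. Since $\operatorname{diam}g(\mathbb C_\sigma)\to0$, we obtain $\operatorname{diam}\Phi(\mathbb C_\sigma)\to0$. So $\Phi\to z_0$ uniformly, with $\operatorname{Re}z_0\ge0$.

Suppose that $\operatorname{Re}z_0=0$. Fix $\sigma$ so large that $\Phi$ is bounded on $\overline{\mathbb C_\sigma}$ and $\inf_t|g'(\sigma+it)|>0$. The minimum principle for bounded harmonic functions gives $\inf_t\operatorname{Re}\Phi(\sigma+it)=0$. Choose $t_j$ with $\Phi(\sigma+it_j)\to iy$, $y\in\mathbb R$.

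By normality and the open mapping theorem, $\Phi(\cdot+it_j)\to iy$ locally uniformly. Since $f$ extends continuously to $\overline{\mathbb C_+}$, the functions $g(\cdot+it_j)$ converge locally uniformly to a constant. Then $g'(\sigma+it_j)\to0$, a contradiction. ∎

### Sufficiency

Assume (P), (Q) and $\operatorname{rank}\Gamma(S)\ge2$. If the rank is two, assume also (E). Let $C_\Phi(S)\subset\mathcal A$. By Theorem B, it suffices to prove that $\Phi\in\mathcal G_\infty$. We may assume that $\Phi$ is nonconstant. Put $g_0=f_0\circ\Phi$ and apply Lemma 5.1.

**Case 1: $\Phi\to z_0\in\mathbb C_+$.** Write $f_0-f_0(z_0)=v^k$, with $v$ a local coordinate at $z_0$. Then
$$(v\circ\Phi)^k=g_0-f_0(z_0)=b\,n^{-s}(1+e),\qquad b\neq0,\quad n\ge2,\quad e\in\mathcal R^0.$$
Taking a $k$-th root and applying $v^{-1}$ shows that $U=\Phi-z_0\in\mathcal R^0$. Let $r_0>1$ be its least frequency.

By (P), there is $N$ such that every $j\ge N$ is the order at $z_0$ of a member of $\mathbb C[S]$. So, for $L>j\ge N$, there is $F\in\mathbb C[S]$ with $F(z_0+u)=u^j+O(u^L)$. The series $U^j$ agrees with $F\circ\Phi\in\mathcal D$ at all frequencies below $r_0^L$. Letting $L\to\infty$, we get $U^j\in\mathcal D$ for all $j\ge N$.

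Suppose that $U$ has a least noninteger frequency $r$, and let $V\in\mathcal D$ be the sum of the preceding terms. Then $U^N(U-V)^j\in\mathcal D$, so $r_0^Nr^j\in\mathbb N$ for all $j\ge0$. This forces $r\in\mathbb N$, a contradiction. Hence $\Phi\in\mathcal D$.

**Case 2: $\operatorname{Re}\Phi\to\infty$.** Write $g_0=a_1+b\,n^{-\tilde\Theta}$, where $\tilde\Theta=\Theta_{g_0}$. Taking logarithms in $a_mm^{-\Theta\circ\Phi}=b\,n^{-\tilde\Theta}$ gives
$$\Theta\circ\Phi=c\,\tilde\Theta+\beta,\qquad c=\frac{\log n}{\log m}>0,\quad\beta\in\mathbb C.$$
Thus $\Phi=c\Psi+\beta$ for some $\Psi\in s+\mathcal R^0$. For $f\in S$, the series
$$\hat f(cs+\beta)=(f\circ\Phi)\circ\tilde\Theta^{-1}(s)$$
has rational frequencies. Hence
$$r^c\in\mathbb Q\quad\text{for all }r\in\Gamma(S).\tag{5.1}$$

If the rank is at least three, the six exponentials theorem gives $c\in\mathbb Q$. If it is two, take $f_1,f_2$ from Lemma 4.1 with $t=0$. The least frequency $\nu(f_i)^c$ of $f_i\circ\Phi$ is an integer, so (E) gives $c\in\mathbb Q$.

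If $c$ has denominator $k$ in lowest terms, (5.1) shows that every element of $\Gamma(S)$ is a $k$-th power. By (Q), $c\in\mathbb N$.

The set $S_c=\{f(cs+\beta):f\in S\}$ therefore lies in $\mathcal D$. Its normalising coordinate is $(\Theta(cs+\beta)-\beta)/c$, so $\Gamma(S_c)=\{r^c:r\in\Gamma(S)\}$ has rank at least two. Theorem C, applied to $S_c$ and $\Psi$, gives $\Psi-s\in\mathcal D$. Hence $\Phi\in\mathcal G_\infty$.

This proves part 2 and one implication of part 3.

### Necessity

A set of constants is not a test set, as $\Phi(s)=s/2$ shows. So let $S$ contain a nonconstant function. In each case below we construct $\Phi\notin\mathcal G_\infty$ with $C_\Phi(S)\subset\mathcal A$.

**Suppose that (P) fails at $z_0$.** Take $k\ge2$ and $v$ from Lemma 2.1. We may assume that $v$ maps a neighbourhood of $z_0$ in $\mathbb C_+$ conformally onto $\{|z|<2\varepsilon\}$. For each $f\in S$ we have $f\circ v^{-1}(z)=F(z^k)$ on this disc, with $F$ holomorphic. Put $\Phi(s)=v^{-1}(\varepsilon2^{-s/k})$. Then $f\circ\Phi=F(\varepsilon^k2^{-s})\in\mathcal A$, but $\Phi$ has the noninteger frequency $2^{1/k}$.

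In the remaining cases it suffices to find $\Psi\in s+\mathcal R^0$ and a noninteger $c>0$ such that
$$r^c\in\mathbb N\quad\text{for all }f\in S\text{ and }r\in\operatorname{supp}(f\circ\Psi^{-1}).\tag{5.2}$$
Indeed, for large real $\beta$, the map $\Phi(s)=\Psi^{-1}(cs+\beta)$ is a Lipschitz self-map of $\mathbb C_+$. Each $f\circ\Phi$ is then bounded, uniformly continuous and in $\mathcal D$, hence in $\mathcal A$. But $\Phi(\sigma)/\sigma\to c$, so $\Phi\notin\mathcal G_\infty$.

**Suppose that $\Gamma(S)$ has rank one.** Then $\Gamma(S)=q^{\mathbb Z}$ with $q>1$. Choose a prime $p$ with $v_p(q)=0$. Condition (5.2) holds with $\Psi=\Theta$ and the irrational number $c=\log p/\log q$.

**Suppose that $\Gamma=\Gamma(S)$ has rank at least two and consists of $k$-th powers, $k\ge2$.** The difficulty is that the frequencies of $\hat f$ need not be integers. We correct this by averaging, as in the Cartan–Bochner linearisation argument.

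Let $X$ be the compact group of characters of the discrete group $\mathbb Q_+$ that are trivial on $\Gamma$. For $F=\sum b_rr^{-s}$ put $F_\chi=\sum b_r\chi(r)r^{-s}$. Write $\Theta^{-1}=s+\eta$. By (2.1), for $\chi\in X$ and $f\in S$,
$$\hat f=(\hat f)_\chi=f_\chi\circ(s+\eta_\chi).$$
It follows that $S_\chi=\{f_\chi:f\in S\}$ has group $\Gamma$, and that
$$f_\chi\circ\big((s+\eta_\chi)\circ\Theta\big)=f\in\mathcal D.$$
By Theorem C, $(s+\eta_\chi)\circ\Theta\in s+\mathcal D^0$.

Each coefficient of this series is a finite linear combination of values of $\chi$. We may therefore integrate coefficientwise against Haar measure on $X$. Since $\int_X\chi(r)\,d\chi=\mathbf 1_\Gamma(r)$, we obtain
$$\Psi:=\Xi\circ\Theta\in s+\mathcal D^0,$$
where $\Xi-s$ is the part of $\eta$ with frequencies in $\Gamma$.

Now $f\circ\Psi^{-1}=\hat f\circ\Xi^{-1}$. The left side has frequencies in $\mathbb N$, and the right side has frequencies in $\Gamma$. They are therefore $k$-th powers of integers, and (5.2) holds with $c=1/k$. This proves part 1.

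Finally, suppose that (E) fails for $m,n$ and an irrational $c$. Write $m=m_0^j$, where $m_0$ is not a perfect power. The set $\{m_0^{-s},n^{-s}\}$ satisfies (P) and (Q) and has rank two. The symbol $\Phi(s)=jcs$ shows that it is not a test set. This completes part 3. ∎

## 6. Proof of Theorem D

We use the following facts from [7, Section 5 and Theorems 2.1, 6.4, 6.7, 6.8].

- Each $\Phi_t$ lies in $s+\mathcal D$, and $\operatorname{Re}\Phi_t(s)\ge\operatorname{Re}s$.
- The Koenigs function $h$ is univalent and satisfies $h\circ\Phi_t=h+t$.
- Its derivative $h'\in\mathcal D$ takes values in $\overline{\mathbb C_+}\setminus\{0\}$ and is bounded on each $\mathbb C_\varepsilon$, $\varepsilon>0$.
- If (a) holds, every $\Phi_t$ is uniformly continuous on $\mathbb C_+$.

**(a)⇔(b).** One direction is trivial. Let $\Phi_{t_0}\in\mathcal G_{\mathcal A}$ and $0<t\le t_0$. The function $f=2^{-\Phi_{t_0-t}}\in\mathcal H^\infty$ is nonconstant, and $f\circ\Phi_t=2^{-\Phi_{t_0}}\in\mathcal A$. By Theorem B, $C_{\Phi_t}$ is bounded on $\mathcal A$. Taking powers gives the same for every $t>0$.

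We now prepare for (c). If $h'$ is constant, the $\Phi_t$ are translations and all three conditions hold. Otherwise $\operatorname{Re}d>0$, because $\operatorname{Re}h'\ge0$ and the leading term of $h'-d$ takes every argument on each vertical line.

Normalise the additive constant so that $\kappa=h/d\in s+\mathcal D^0$. On $\mathbb C_{1/2}$, both $\kappa'$ and $\kappa-s$ are bounded. By the invertibility established in Section 2, $\kappa(\mathbb C_1)\supset\mathbb C_R$ for some $R$. Univalence gives
$$\operatorname{Re}\kappa(s)>R\ \Longrightarrow\ \operatorname{Re}s>1.\tag{6.1}$$
So $F=e^\kappa$ satisfies $|F(s)|\le Ce^{\operatorname{Re}s}$ on $\mathbb C_+$. Also $|F'|$ is bounded below on a remote vertical line. Thus Lemma 3.1 applies to $F$.

**(c)⇒(a).** Since $F'$ is bounded on each strip $1/2<\operatorname{Re}s<M$, condition (c) makes $F$ uniformly continuous on each strip $0<\operatorname{Re}s<M$. The same is then true of $F\circ\Phi_t=e^{t/d}F$. The set $A_M$ of $\Phi_t$ lies in this strip. Lemma 3.1, applied to the paths $\Phi_t([s,s'])$ with $s,s'\in A_M$, shows that $\Phi_t$ is uniformly continuous on $A_M$.

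**(a)⇒(c).** Suppose that $s_j,s_j'$ lie in the strip $0<\operatorname{Re}s<1$, that $s_j-s_j'\to0$, and that $|F(s_j)-F(s_j')|\ge2\varepsilon>0$. Exchanging the points if necessary, we may assume $|F(s_j)|\ge\varepsilon$.

Choose $t$ with $\log\varepsilon+t\operatorname{Re}(1/d)>R$. By (6.1), $\operatorname{Re}\Phi_t(s_j)>1$. Since $\Phi_t$ is uniformly continuous and $\kappa$ is Lipschitz on $\mathbb C_{1/2}$,
$$\kappa(s_j)-\kappa(s_j')=\kappa(\Phi_t(s_j))-\kappa(\Phi_t(s_j'))\to0.$$
As $F$ is bounded on the strip, $F(s_j)-F(s_j')\to0$, a contradiction. ∎
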